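\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\id}{\kw{id}}
\newcommand{\Ty}{\kw{Ty}}
\newcommand{\CTy}{\kw{CTy}}
\newcommand{\Nat}{\kw{Nat}}
\newcommand{\Id}{\kw{Id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\bd}[1]{[#1]\,}

\title{A Short Proof of Soundness and Completeness\\ for Fibred Adjunction Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
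We give a short, self-contained proof of Ahman's theorem that the effectful
dependently typed language eMLTT is sound and complete for fibred adjunction
models. The proof has two ingredients. First, we present the language as one
table of operations and equations, and show that fibred adjunction models are
the structures for this table. No subsequent induction needs a case for each
construct. Second, we build the classifying model from a \emph{subsystem} of
eMLTT in which substitution is easily seen to be admissible. Completeness then
needs no meta-theory of eMLTT itself. Weakening, substitution and the
well-formedness of presuppositions for the full language follow afterwards, from
soundness.
\end{abstract}

\section{Introduction}

In this paper we revisit the relationship between the language eMLTT and its
category-theoretic models, as developed in Ahman's thesis~\cite{Ahman}.

On the one hand, \emph{eMLTT} adds computation types and linearly used
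computation variables to intensional Martin-L\"of type theory. On the other
hand, a \emph{fibred adjunction model} consists of a fibration of value types, a
fibration of computation types, and an adjunction between them. Theorems~5.2.15
and~5.3.14 of~\cite{Ahman} connect the two:
\begin{quote}
\emph{Every well-formed expression has an interpretation in every fibred
adjunction model, and two expressions have the same interpretation in all such
models exactly when they are definitionally equal.}
\end{quote}
The original proof uses the syntactic meta-theory of~\cite[\S3.3]{Ahman}, twelve
auxiliary propositions on semantic weakening and substitution, two appendices of
diagram chases, and a construct-by-construct verification of the classifying
model. Our aim is to prove both theorems, for the same language, models and
interpretation, without this material.

\subsection{Two guiding questions}

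\subsubsection*{Must every induction inspect every construct?}

A direct proof considers each construct of eMLTT several times, and considers
most computational constructs separately for computation terms and homomorphism
terms.

\smallskip\noindent\textbf{Our solution:} We merge these two kinds of term, and
describe all constructs in one table that can be read both syntactically and
semantically. The individual type formers are examined in
Theorem~\ref{thm:dictionary}. For ten of the twelve, the equations say that a
certain map is a bijection, and this bijection is the universal property
required of a model. The same observation serves for soundness and for
completeness.

\subsubsection*{How much meta-theory does completeness need?}

A classifying model is usually built from all derivable judgements, so one first
has to understand derivability. For eMLTT this is delicate, because of its
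context conversion rules, its omitted premises, and its replacement rules, which
substitute into the middle of a context.

\smallskip\noindent\textbf{Our solution:} Completeness only asks for \emph{some}
model in which equality implies derivable equality. We may therefore use any
subsystem that is rich enough to form a model. We discard the awkward rules and
add convenient premises to the others. A single substitution proposition then
suffices, and we need not show that the discarded rules are admissible.

\subsection{Contributions and organisation}

Sections~\ref{sec:prelim} and~\ref{sec:emltt} set up notation and recall eMLTT.
The new proof consists of:
\begin{itemize}[itemsep=1pt]
\item a description of fibred adjunction models by \emph{operations and
equations} (Section~\ref{sec:models});
\item a proof of \emph{soundness} that is uniform in the constructs of the
language (Section~\ref{sec:sound}); and
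\item a proof of \emph{completeness} that uses no meta-theory of eMLTT, and
yields such meta-theory as a corollary (Section~\ref{sec:complete}).
\end{itemize}
We use no proposition of~\cite{Ahman}. Our only external tools are the Yoneda
lemma, the Grothendieck construction, and the description of adjoints by
universal arrows.

\subsection{Related work}

\subsubsection*{Dependent types and computational effects}

The language and its models originate in~\cite{AGP}, and combine ideas from
Call-By-Push-Value~\cite{Levy} and the Enriched Effect Calculus~\cite{EMS}.
Treating computations and homomorphisms together, by means of a possibly empty
source, is the stoup notation of the latter. V\'ak\'ar~\cite{Vakar} gives a
related semantics for dependently typed Call-By-Push-Value.

\subsubsection*{Interpreting raw syntax}

Partial interpretation of raw syntax is due to Streicher~\cite{Streicher}; see
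also Hofmann~\cite{Hofmann}. Brunerie, de Boer, Lumsdaine and M\"ortberg have
formalised this approach for Martin-L\"of type theory~\cite{deBoer}. The closest
precedent for our soundness proof is the nLab Initiality Project, led by
Shulman~\cite{nLab}, from which we take the idea of interpreting expressions in
\emph{environments} of generalised elements. Reading binders as natural families
goes back to Hofmann~\cite{HofmannHOAS}; see also Awodey~\cite{Awodey}. Bauer,
Haselwarter and Lumsdaine~\cite{BHL} treat the meta-theory of type theories
uniformly in their rules. Algebraic presentations~\cite{BCDE} have initial
models by construction, but must then be compared with raw syntax, as Coquand
and Sterbac do for a theory with products and universes~\cite{CS}.

\subsubsection*{Classifying models}

The term models of~\cite{Ahman,deBoer,nLab} are formed from the whole calculus
under study, and so depend on its meta-theory. This is the step we remove. Our
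method has relatives elsewhere. Rules with redundant premises are a familiar
device~\cite{BHW}, semantic proofs of cut elimination build models from
restricted systems~\cite{Okada}, and syntactic properties can be extracted from
logical relations~\cite{AOV}. We have not seen these ideas used to shorten the
construction of a classifying model.

\section{Semantic preliminaries}\label{sec:prelim}

By the Grothendieck construction~\cite[\S1.10]{Jacobs}, a split fibration
$p:\cV\to\cB$ amounts to a functor $\cB^{\mathrm{op}}\to\kw{Cat}$, with fibres
$\cV_X$ and reindexing functors $f^*$. We call a construction \emph{stable} if it
commutes with reindexing on the nose. Split fibred functors and natural
transformations are then stable families of functors and natural
transformations.

\begin{definition}
A split fibration $p$ is a \emph{full split comprehension category with unit} if
it has stable terminal objects $1_X$, the functor $1:\cB\to\cV$ has a right
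adjoint $\{-\}$, and the induced functor $\cV\to\cB^{\to}$, sending $A$ to the
projection $\pi_A:\{A\}\to p(A)$, is fully faithful.
\end{definition}

An \emph{element} $a:A$ of an object $A$ of $\cV_X$ is a vertical morphism
$1_X\to A$. The adjunction identifies morphisms $Y\to\{A\}$ with pairs $(f,a)$,
where $f:Y\to X$ and $a:f^*A$. The identity of $\{A\}$ is the pair $(\pi_A,v_A)$,
which defines the \emph{generic element} $v_A$.

\begin{definition}
Consider any kind of data that can be reindexed, such as objects, elements or
vertical morphisms. A \emph{family} $w$ over $A$ is such a datum at $\{A\}$. Its
\emph{instance} at $a:f^*A$ is $w(a)=(f,a)^*w$.
\end{definition}

\begin{proposition}\label{prop:families}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Every stable assignment of data to the pairs $(f,a)$ has the form
$a\mapsto w(a)$ for a unique family $w$.
\item Sending $g$ to $a\mapsto g\circ a$ is a bijection from $\cV_X(A,B)$ to the
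families over $A$ of elements of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the Yoneda lemma: $w$ is the value at $(\pi_A,v_A)$. For (b), such
families correspond to morphisms $\{A\}\to\{B\}$ over $X$. The morphism $\{g\}$
sends $(f,a)$ to $(f,f^*g\circ a)$, and $g\mapsto\{g\}$ is a bijection onto these
morphisms by full faithfulness.
\end{proof}

From now on we leave reindexing implicit in such formulas, and write $x.\,e$ for
the family with instances $e$. Families of several variables are obtained by
iteration. By (a), the order of independent variables does not matter. By (b),
we can define and compare vertical morphisms of $\cV$ by their action on
elements.

Let $\pi_A^*$ denote reindexing along $\pi_A$ in any split fibration over $\cB$.
Left adjoints $\Sigma_A\dashv\pi_A^*$ satisfy the \emph{split Beck--Chevalley
condition} if, for every $f$, the canonical transformation
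$\Sigma_{f^*A}\,\hat f^*\to f^*\Sigma_A$ is an identity. Here
$\hat f:\{f^*A\}\to\{A\}$ is induced by $f$, and the transformation is the
transpose of $\hat f^*\eta$. The condition for right adjoints $\Pi_A$ is dual.

\begin{proposition}\label{prop:adjoints}
Left adjoints $\Sigma_A$ satisfying this condition amount to a stable choice of
universal arrows $\eta:B\to\pi_A^*\Sigma_AB$. Dually, right adjoints $\Pi_A$
amount to stable universal arrows $\varepsilon:\pi_A^*\Pi_AB\to B$. Likewise, a
split fibred left adjoint of a split fibred functor $U$ amounts to stable
universal arrows $\eta:A\to UFA$.
\end{proposition}

\begin{proof}
A choice of universal arrows extends uniquely to an
adjunction~\cite[\S IV.1, Theorem~2]{MacLane}. The transpose of $\hat f^*\eta$ is
an identity exactly when $\hat f^*\eta$ is itself the chosen universal arrow. If
the universal arrows are stable, then so is the action of the adjoint on
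morphisms, by uniqueness.
\end{proof}

\section{The language eMLTT}\label{sec:emltt}

\subsection{Syntax}

The expressions $E$ of eMLTT are value types $A,B,P$, computation types $C,D$,
value terms, computation terms, and homomorphism terms. A homomorphism term $K$
has exactly one free computation variable, and other expressions have none. One
name $z$ therefore suffices for all computation variables. We write $T$ for a
term that is either a computation term or a homomorphism term. Expressions are
taken up to renaming of bound variables, which are always chosen fresh.

A \emph{sort} $s$ is $\Ty$, $\CTy$, a value type $A$, or $S\To C$. Here the
\emph{source} $S$ is a computation type or the symbol $\bullet$. The judgements
$\Gamma\vdash M:C$ and $\Gamma\mid z{:}C\vdash K:D$ of~\cite{Ahman} become
$\Gamma\vdash M:\bullet\To C$ and $\Gamma\vdash K:C\To D$.

\begin{table}[p]
\footnotesize
\renewcommand{\arraystretch}{1.12}
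\begin{tabular}{@{}p{0.19\textwidth}p{0.77\textwidth}@{}}
\toprule
Type former & Term formers and equations\\
\midrule
$\Nat:\Ty$ &
$\kw{zero}:\Nat$;\quad $\kw{succ}(n):\Nat$ for $n:\Nat$\newline
$\kw{rec}(P;w_0,w,n):P(n)$ for $\bd{x{:}\Nat}P$,\ $w_0:P(\kw{zero})$,\
$\bd{x{:}\Nat,y{:}P(x)}w:P(\kw{succ}\,x)$,\ $n:\Nat$\newline
$\kw{rec}(P;w_0,w,\kw{zero})=w_0$\qquad
$\kw{rec}(P;w_0,w,\kw{succ}\,n)=w(n,\kw{rec}(P;w_0,w,n))$\\
\midrule
$1:\Ty$ & $\star:1$\qquad $a=\star$ for $a:1$\\
\midrule
$\Sigma_AB:\Ty$\newline for $A$, $\bd{x{:}A}B$ &
$\kw{pair}(a,b):\Sigma_AB$ for $a:A$,\ $b:B(a)$\newline
$\kw{pm}(P;w,c):P(c)$ for $\bd{y{:}\Sigma_AB}P$,\
$\bd{x{:}A,y{:}B(x)}w:P(\kw{pair}(x,y))$,\ $c:\Sigma_AB$\newline
$\kw{pm}(P;w,\kw{pair}(a,b))=w(a,b)$\qquad
$\kw{pm}(P;x\,y.\,u(\kw{pair}(x,y)),c)=u(c)$\\
\midrule
$\Pi_AB:\Ty$\newline for $A$, $\bd{x{:}A}B$ &
$\kw{lam}(w):\Pi_AB$ for $\bd{x{:}A}w:B(x)$;\quad
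$\kw{app}(c,a):B(a)$ for $c:\Pi_AB$,\ $a:A$\newline
$\kw{app}(\kw{lam}(w),a)=w(a)$\qquad $\kw{lam}(x.\,\kw{app}(c,x))=c$\\
\midrule
$0:\Ty$ &
$\kw{abort}(P;c):P(c)$ for $\bd{x{:}0}P$,\ $c:0$\qquad $\kw{abort}(P;c)=u(c)$\\
\midrule
$A+B:\Ty$\newline for $A$, $B$ &
$\kw{inl}(a):A+B$ for $a:A$;\quad $\kw{inr}(b):A+B$ for $b:B$\newline
$\kw{case}(P;w,w',c):P(c)$ for $\bd{x{:}A+B}P$,\
$\bd{x{:}A}w:P(\kw{inl}\,x)$,\ $\bd{y{:}B}w':P(\kw{inr}\,y)$,\ $c:A+B$\newline
$\kw{case}(P;w,w',\kw{inl}\,a)=w(a)$\qquad
$\kw{case}(P;w,w',\kw{inr}\,b)=w'(b)$\newline
$\kw{case}(P;x.\,u(\kw{inl}\,x),y.\,u(\kw{inr}\,y),c)=u(c)$\\
\midrule
$\Id_A(a,a'):\Ty$\newline for $A$ and $a,a':A$ &
$\kw{refl}(a):\Id_A(a,a)$ for $a:A$\newline
$\kw{J}(P;w,a,a',c):P(a,a',c)$ for $\bd{x{:}A,x'{:}A,y{:}\Id_A(x,x')}P$,\
$\bd{x{:}A}w:P(x,x,\kw{refl}\,x)$,\ $a,a':A$,\ $c:\Id_A(a,a')$\newline
$\kw{J}(P;w,a,a,\kw{refl}\,a)=w(a)$\\
\midrule
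$UC:\Ty$\newline for $C$ &
$\kw{thunk}(m):UC$ for $m:\bullet\To C$;\quad
$\kw{force}(a):\bullet\To C$ for $a:UC$\newline
$\kw{force}(\kw{thunk}\,m)=m$\qquad $\kw{thunk}(\kw{force}\,a)=a$\\
\midrule
$C\multimap D:\Ty$\newline for $C$, $D$ &
$\kw{hlam}(k):C\multimap D$ for $k:C\To D$\newline
$\kw{happ}(a,t):S\To D$ for $a:C\multimap D$,\ $t:S\To C$\newline
$\kw{happ}(\kw{hlam}(k),t)=k\circ t$\qquad $\kw{hlam}(\kw{happ}(a,\id))=a$\\
\midrule
$FA:\CTy$\newline for $A$ &
$\kw{return}(a):\bullet\To FA$ for $a:A$\newline
$\kw{to}(D;t,m):S\To D$ for $D$,\ $t:S\To FA$,\ $\bd{x{:}A}m:\bullet\To D$\newline
$\kw{to}(D;\kw{return}\,a,m)=m(a)$\qquad
$\kw{to}(D;t,x.\,l\circ\kw{return}\,x)=l\circ t$\\
\midrule
$\Sigma_AC:\CTy$\newline for $A$, $\bd{x{:}A}C$ &
$\kw{cpair}(a,t):S\To\Sigma_AC$ for $a:A$,\ $t:S\To C(a)$\newline
$\kw{cpm}(D;t,k):S\To D$ for $D$,\ $t:S\To\Sigma_AC$,\
$\bd{x{:}A}k:C(x)\To D$\newline
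$\kw{cpm}(D;\kw{cpair}(a,t),k)=k(a)\circ t$\qquad
$\kw{cpm}(D;t,x.\,l\circ\kw{cpair}(x,\id))=l\circ t$\\
\midrule
$\Pi_AC:\CTy$\newline for $A$, $\bd{x{:}A}C$ &
$\kw{clam}(t):S\To\Pi_AC$ for $\bd{x{:}A}t:S\To C(x)$\newline
$\kw{capp}(t,a):S\To C(a)$ for $t:S\To\Pi_AC$,\ $a:A$\newline
$\kw{capp}(\kw{clam}(t),a)=t(a)$\qquad $\kw{clam}(x.\,\kw{capp}(t,x))=t$\\
\bottomrule
\end{tabular}
\caption{The constructs of eMLTT. Square brackets declare bound variables. The
letters $A,B,P$ have sort $\Ty$, and $C,D$ have sort $\CTy$. If $G$ is the type
being eliminated, then $\bd{x{:}G}u:P(x)$ and $l:G\To D$.}
\label{tab:main}
\end{table}

Table~\ref{tab:main} lists the type and term \emph{formers}. In its syntactic
reading, $w(a)$ is substitution for a bound value variable, $\id$ is $z$, and
$k\circ t$ is substitution of $t$ for $z$ in $k$. The formers $\kw{hlam}$ and
$\kw{cpm}$ bind $z$ in $k$.

The \emph{arguments} of a term former are those in parentheses, the type
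parameters of its block, and the source $S$ if one occurs. They are all
\emph{displayed} in the raw syntax, except for the following \emph{hidden} ones:
$S$; the type $B$ of $\kw{lam}$, $C$ of $\kw{clam}$ and $\kw{thunk}$, $D$ of
$\kw{hlam}$, and $A$ of $\kw{refl}$ and $\kw{return}$. Each hidden type is the
type of a displayed argument.

\subsection{Well-formed syntax and equational theory}

\begin{definition}\label{def:rules}
Contexts are lists of declarations $x{:}A$ of distinct value variables. The
judgements $\vdash\Gamma$, $\vdash\Gamma=\Gamma'$, $\Gamma\vdash E:s$ and
$\Gamma\vdash E=E':s$ are generated by the following rules.
\begin{enumerate}[label=(R\arabic*),itemsep=1pt]
\item \emph{Variables.} If $\vdash\Gamma$ and $x{:}A$ is in $\Gamma$, then
$\Gamma\vdash x:A$. If $\Gamma\vdash C:\CTy$, then $\Gamma\vdash z:C\To C$.
\item Reflexivity for well-formed expressions, symmetry, transitivity, and
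\emph{conversion} of the types in a sort to equal types.
\item For each former, a \emph{formation} rule. Its premises give each argument
its sort, in $\Gamma$ extended by the bound variables; if there are no arguments,
the premise is $\vdash\Gamma$. There is also a \emph{congruence} rule, in which
the premise for each displayed argument becomes an equation, with contexts and
sorts taken from the left-hand side.
\item The \emph{equations} of Table~\ref{tab:main}, with premises giving the
metavariables their sorts.
\item \emph{Contexts.} A context is well formed if each type is well formed over
the preceding ones. Contexts are equal if they have the same variables and
pointwise equal types. A judgement may be converted to an equal context.
\item \emph{Replacement.}
\[
\frac{\Gamma_1,x{:}A,\Gamma_2\vdash E:s\qquad \Gamma_1\vdash V_1=V_2:A}
{\Gamma_1,\Gamma_2[V_1/x]\vdash E[V_1/x]=E[V_2/x]:s[V_1/x]}
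\qquad
\frac{\Gamma\vdash K:C\To D\qquad\Gamma\vdash T_1=T_2:S\To C}
{\Gamma\vdash K[T_1/z]=K[T_2/z]:S\To D}
\]
\end{enumerate}
\end{definition}

These are the rules of~\cite[\S3.2]{Ahman}, with evident misprints corrected.
In particular, the rules for $\kw{inl}$ and $\kw{inr}$ must require the other
summand to be well formed. Two differences of presentation remain.

First, \cite{Ahman} often omits the premise that a type is well formed when that
type already occurs, over the same context, inside another premise. We prove
soundness allowing such omissions, and completeness without using them. Second,
\cite{Ahman} merges conversion of sorts and of contexts into one rule. That rule
is a composite of ours. It gives conversion of sorts in any well-formed $\Gamma$,
since $\vdash\Gamma=\Gamma$ then follows by reflexivity for types.

\section{Fibred adjunction models}\label{sec:models}

We first recall the models of~\cite[Definition~4.2.1]{Ahman}, and then show that
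they are described by the semantic reading of Table~\ref{tab:main}.

\begin{definition}\label{def:model}
A \emph{fibred adjunction model} consists of the following stable data.
\begin{enumerate}[label=(M\arabic*),itemsep=1pt]
\item A full split comprehension category with unit $p:\cV\to\cB$, where $\cB$
has a terminal object; a split fibration $q:\cC\to\cB$; and a split fibred
adjunction $F\dashv U:q\to p$.
\item In both $p$ and $q$, adjoints $\Sigma_A\dashv\pi_A^*\dashv\Pi_A$
satisfying the split Beck--Chevalley conditions. In $p$, the morphism
$\kappa:\{B\}\to\{\Sigma_AB\}$ sending $(a,b)$ to $\eta(a)\circ b$ is invertible.
\item Objects $0$ and cospans $\kw{inl}:A\to A+B\leftarrow B:\kw{inr}$ in the
fibres of $p$, such that $\cV_{\{0\}}\to\mathbf 1$ and
$(\{\kw{inl}\}^*,\{\kw{inr}\}^*):\cV_{\{A+B\}}\to\cV_{\{A\}}\times\cV_{\{B\}}$
are fully faithful.
\item Vertical morphisms $\kw{zero}:1\to\Nat$ and $\kw{succ}:\Nat\to\Nat$. For
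each $P$ over $\{\Nat\}$, each $f_z:1_{\{1\}}\to P$ over $\{\kw{zero}\}$ and each
$f_s:P\to P$ over $\{\kw{succ}\}$, a section $r$ of $\pi_P$ with
$r\circ\{\kw{zero}\}=\{f_z\}\circ\eta$ and $r\circ\{\kw{succ}\}=\{f_s\}\circ r$.
Here $\eta$ is the unit of $1\dashv\{-\}$.
\item Families $\Id_A(a,a')$ and $\kw{refl}(a):\Id_A(a,a)$. For all families
$P(a,a',c)$ and $w(a):P(a,a,\kw{refl}\,a)$, a family $j(a,a',c):P(a,a',c)$ with
$j(a,a,\kw{refl}\,a)=w(a)$.
\item A split fibred functor ${\multimap}:q^{\mathrm{op}}\times q\to p$, and
bijections $\xi$ from the elements of $C\multimap D$ to $\cC_X(C,D)$ that are
natural in $C$ and $D$.
\end{enumerate}
\end{definition}

As in the proofs of~\cite{Ahman}, stability refers to the chosen Cartesian
morphisms and applies to all the chosen data, including $r$. The stability of
$r$ is not spelled out in~\cite[Definition~4.1.22]{Ahman}, but is used in
Propositions~4.1.23, 5.2.4 and~5.2.6 there. Soundness needs it: the
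$\beta$-equation for a function whose body is a primitive recursion is an
instance of it.

\begin{definition}
A \emph{frame} consists of $p$ and $q$ as in (M1), without the adjunction, and
for each object $C$ of $\cC$ a set of \emph{computations} $m:\bullet\To C$.
Reindexing and post-composition with vertical morphisms act functorially on
computations, and commute with each other.

Table~\ref{tab:main} can be read at any object $X$ of a frame. The sorts $\Ty$
and $\CTy$ denote the objects of $\cV_X$ and $\cC_X$, the sort $A$ denotes the
elements of $A$, and $C\To D$ denotes $\cC_X(C,D)$. Arguments with bound
variables are families.

A \emph{structure} is a frame with a stable operation for each former, with $1$
the given terminal object, such that the equations of the table hold. In
addition, the six formers with an argument $t$ must be \emph{linear}:
\[
\kw{op}(\ldots,t\circ t',\ldots)=\kw{op}(\ldots,t,\ldots)\circ t'
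\qquad(\kw{op}=\kw{happ},\kw{to},\kw{cpair},\kw{cpm},\kw{clam},\kw{capp}).
\]
\end{definition}

\begin{theorem}\label{thm:dictionary}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Every fibred adjunction model determines a structure whose computations
$\bullet\To C$ are the elements of $UC$.
\item Every structure arises in this way, once its computations are identified
with elements by means of $\kw{thunk}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with three blocks for which there is only notation to translate. The
block for $1$ holds by terminality, and (M5) is the block for $\Id$. In (M4),
Proposition~\ref{prop:families} identifies $f_z$ with an element
$w_0:P(\kw{zero})$, $f_s$ with a family $w(x,y):P(\kw{succ}\,x)$, and $r$ with a
family $r(x):P(x)$. The two conditions become $r(\kw{zero})=w_0$ and
$r(\kw{succ}\,x)=w(x,r(x))$. This is the block for $\Nat$.

For the other nine blocks, consider the following maps.
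\[
\renewcommand{\arraystretch}{1.12}
\begin{array}{l@{\qquad}l@{\qquad}l}
\toprule
 & \Phi & \Psi\\
\midrule
\Sigma_AB & u\mapsto x\,y.\,u(\kw{pair}(x,y)) & w\mapsto y.\,\kw{pm}(P;w,y)\\
0 & u\mapsto() & ()\mapsto x.\,\kw{abort}(P;x)\\
A+B & u\mapsto(x.\,u(\kw{inl}\,x),\ y.\,u(\kw{inr}\,y))
    & (w,w')\mapsto x.\,\kw{case}(P;w,w',x)\\
\Pi_AB & c\mapsto x.\,\kw{app}(c,x) & \kw{lam}\\
UC & \kw{force} & \kw{thunk}\\
C\multimap D & a\mapsto\kw{happ}(a,\id) & \kw{hlam}\\
FA & l\mapsto x.\,l\circ\kw{return}\,x & m\mapsto\kw{to}(D;\id,m)\\
\Sigma_AC & l\mapsto x.\,l\circ\kw{cpair}(x,\id) & k\mapsto\kw{cpm}(D;\id,k)\\
\Pi_AC & t\mapsto x.\,\kw{capp}(t,x) & \kw{clam}\\
\bottomrule
\end{array}
\]
Given stability and linearity, the equations of each block say exactly that
$\Phi$ and $\Psi$ are mutually inverse. For example,
$\Psi(m)\circ t=\kw{to}(D;t,m)$, so the equations for $F$ read
$\Psi(m)\circ\kw{return}\,a=m(a)$ and $\Psi(\Phi\,l)\circ t=l\circ t$.

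Call the formers occurring in $\Phi$ \emph{primary}. Suppose that they are stable
and, where applicable, linear, and that $\Phi$ is bijective. Then $\Psi=\Phi^{-1}$
determines the remaining former: by instantiation for $\kw{pm}$, $\kw{abort}$
and $\kw{case}$, by composition with $t$ for $\kw{to}$ and $\kw{cpm}$, and
directly otherwise. This former is stable because $\Phi$ is. The formers
$\kw{to}$ and $\kw{cpm}$ are linear by construction, and $\kw{clam}$ is linear
because $\kw{capp}$ is. Thus \emph{each block amounts to its type former and
primary formers, together with the bijectivity of $\Phi$}.

\smallskip
(a) For a computation $m$, put $k\circ m=Uk\circ m$. Define
\[
\begin{array}{lll}
\kw{pair}(a,b)=\eta(a)\circ b, & \kw{inl}(a)=\kw{inl}\circ a,
 & \kw{inr}(b)=\kw{inr}\circ b,\\
\kw{app}(c,a)=\varepsilon(a)\circ c, & \kw{force}(a)=a,
 & \kw{happ}(a,t)=\xi(a)\circ t,\\
\kw{return}(a)=\eta\circ a, & \kw{cpair}(a,t)=\eta(a)\circ t,
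 & \kw{capp}(t,a)=\varepsilon(a)\circ t,
\end{array}
\]
using the unit or counit of the relevant adjunction. These are stable by
Proposition~\ref{prop:adjoints}, and linear by associativity.

For $\Sigma_AB$, the map $\Phi$ is reindexing along the isomorphism $\kappa$. For
$0$ and $A+B$, it is the action of the functor in (M3) on morphisms $1\to P$. For
$UC$ it is the identity, and for $C\multimap D$ it is $\xi$. For $FA$ it is
transposition, followed by Proposition~\ref{prop:families}(b). For $\Pi_AB$,
$\Sigma_AC$ and $\Pi_AC$ it is transposition. In the last case, the source
$\bullet$ reduces to the source $F1$, since the bijection
$\cV_X(1,UC)\cong\cC_X(F1,C)$ is stable and natural in $C$. Hence every $\Phi$ is
bijective.

\smallskip
(b) We construct the missing data by their action on elements. They are all
stable, so by Proposition~\ref{prop:adjoints} it suffices to check universal
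properties.

For (M1), let $Uk$ send $a$ to $\kw{thunk}(k\circ\kw{force}\,a)$. This is
functorial because $\kw{thunk}$ and $\kw{force}$ are inverse. Let $\eta:A\to UFA$
send $a$ to $\kw{thunk}(\kw{return}\,a)$. The bijectivity of $\Phi$ for $FA$ says
that $\eta$ is universal.

For (M2) in $q$, put $\eta(a)=\kw{cpair}(a,\id)$ and
$\varepsilon(a)=\kw{capp}(\id,a)$. Their universal properties are the bijections
$\Phi$. In $p$, let $\eta(a)$ send $b$ to $\kw{pair}(a,b)$, and let
$\varepsilon(a)$ send $c$ to $\kw{app}(c,a)$. For any $G$ in $\cV_X$, the map
$\cV_X(\Sigma_AB,G)\to\cV_{\{A\}}(B,\pi_A^*G)$ induced by $\eta$ is $\Phi$ with
$P$ constantly $G$. The map $\cV_X(G,\Pi_AB)\to\cV_{\{A\}}(\pi_A^*G,B)$ induced by
$\varepsilon$ is $\Phi$ at the object $\{G\}$. Both are therefore bijective.

Next put $\kw{fst}=\Psi(x\,y.\,x)$, and $\kw{snd}=\Psi(x\,y.\,y)$ with
$P(c)=B(\kw{fst}\,c)$. These recover $a$ and $b$ from $\kw{pair}(a,b)$. Moreover
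$\kw{pair}(\kw{fst}\,c,\kw{snd}\,c)=c$, since the two sides, as families in $c$,
have the same image under $\Phi$. Hence $\kappa$ is invertible.

For (M3), vertical morphisms $P\to Q$ correspond stably to elements of
$\Pi_P\,\pi_P^*Q$. Under this correspondence, the two functors act on hom-sets by
$\Phi$, and so are fully faithful.

For (M6), put $\xi(a)=\kw{happ}(a,\id)$, and let $h\multimap k$ send $a$ to
$\xi^{-1}(k\circ\xi(a)\circ h)$. This is functorial, and makes $\xi$ natural.

By construction and linearity, applying (a) to this model returns the given
primary formers. These determine the others.
\end{proof}

\section{Denotational semantics of eMLTT}

In this section we interpret eMLTT in an arbitrary structure, and prove soundness
and completeness.

\subsection{Interpreting eMLTT}

An \emph{environment} $\rho$ at $X$ assigns elements of objects of $\cV_X$ to
finitely many value variables, and specifies a source $S_\rho$, which is an
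object of $\cC_X$ or $\bullet$. Environments are reindexed componentwise. The
\emph{generic extension} of $\rho$ by $x{:}A$ is the environment
$(\pi_A^*\rho)[x\mapsto v_A]$ at $\{A\}$.

\begin{definition}\label{def:interp}
The partial \emph{value} $\sem E\rho$ is defined by recursion on $E$. We put
$\sem x\rho=\rho(x)$, and $\sem z\rho=\id_{S_\rho}$ if $S_\rho\neq\bullet$. For a
former, we evaluate the displayed arguments in order, as follows.
\begin{itemize}[itemsep=1pt]
\item An argument with bound variables is evaluated in the generic extension of
$\rho$ by the types that the table prescribes. Its value is thus a family.
\item An argument of sort $S'\To C$ is evaluated with source $S'$, where the $S$
of the table is $S_\rho$.
\item Each hidden type is read off from the value of the argument whose type it
is.
\end{itemize}
If all these values are defined and have the prescribed sorts, $\sem E\rho$ is the
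operation applied to them. Otherwise it is undefined.
\end{definition}

Clearly $\sem E\rho$ depends only on the elements assigned to the free variables
of $E$, and is undefined if one of them is unassigned. The values of types and
value terms do not depend on $S_\rho$. Below, $\simeq$ means that both sides are
undefined, or both are defined and equal.

\begin{proposition}\label{prop:subst}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $\sem E\rho$ is defined, then $\sem E(f^*\rho)=f^*(\sem E\rho)$.
\item If $\sem V\rho=a$, then $\sem{E[V/x]}\rho\simeq\sem E(\rho[x\mapsto a])$.
\item If $\sem T\rho=t:S_\rho\To C$, and $K$ has the value $k$ in $\rho$ with the
source changed to $C$, then $\sem{K[T/z]}\rho=k\circ t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each part is by induction on the expression, and is immediate for variables.

(a) The generic extension of $f^*\rho$ is the reindexing along $\hat f$ of the
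generic extension of $\rho$. By induction, each argument is therefore reindexed
along $f$. Reindexing preserves sorts, and the operation is stable.

(b) By (a), the value of $V$ in a generic extension of $\rho$ is the reindexing
of $a$. So the induction hypothesis applies under binders, and both sides apply
the same operation to the same arguments.

(c) If $K$ is not $z$, its outermost former is linear and $z$ is free only in the
argument $t$ of the table. The other arguments do not depend on the source.
Apply the induction hypothesis to that argument, using (a) for $T$ if the former
is $\kw{clam}$, and then linearity.
\end{proof}

\begin{corollary}\label{cor:reading}
Instantiate the metavariables in a block of Table~\ref{tab:main} by expressions
whose values have the prescribed sorts. Then each sort, type of a bound variable
and side of an equation has the value given by its semantic reading.
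\end{corollary}

\begin{proof}
These entries are built using formers, weakening, substitution for bound value
variables, and substitution for $z$. Formers are interpreted by operations. By
(a), weakening is interpreted by reindexing. By (b), and (a) for the morphism
$(\id,a)$, value substitution is interpreted by instantiation. By (c),
substitution for $z$ is interpreted by composition.
\end{proof}

\begin{definition}
The empty context is interpreted by the terminal object, with the empty
environment $\rho_\diamond$ and source $\bullet$. When the right-hand sides are
defined, we put
\[
\sem{\Gamma;E}=\sem E\rho_\Gamma,\qquad \sem{\Gamma,x{:}A}=\{\sem{\Gamma;A}\},
\]
and let $\rho_{\Gamma,x:A}$ be the generic extension of $\rho_\Gamma$ by
$x{:}\sem{\Gamma;A}$. For a homomorphism term, $\sem{\Gamma;z{:}C;K}$ is the value
of $K$ in $\rho_\Gamma$ with source $\sem{\Gamma;C}$.
\end{definition}

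The next proposition is needed only to match our statements with the original
ones.

\begin{proposition}
In a fibred adjunction model, this is the partial interpretation
of~\cite[Definition~5.1.3]{Ahman}.
\end{proposition}

\begin{proof}
We check that our function satisfies the recursive clauses defining that one.
Their premises require the subexpressions to be interpreted, in contexts
$\Gamma,\Delta$, with prescribed domains and codomains. By
Corollary~\ref{cor:reading}, $\rho_{\Gamma,\Delta}$ is the generic extension used
in Definition~\ref{def:interp}, and by Proposition~\ref{prop:subst}(a) a source is
reindexed along with it. So these premises are our side conditions.

The conclusions are the operations of Theorem~\ref{thm:dictionary}(a), with
instances written as reindexings along sections, and transposes written using
units and counits. Three composites need to be simplified.
\begin{itemize}[itemsep=1pt]
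\item The last variable of a context is interpreted by
$\pi_A^*(\kw{fst})\circ\eta$, where $\kw{fst}:\Sigma_A1\to A$ is the first
projection. This is $\kw{fst}\circ\kw{pair}(v_A,\star)=v_A$. Earlier variables are
reindexed along $\pi_A$, as for us.
\item The clauses for $\kw{to}$ and $\kw{rec}$ turn a family $w$ of elements of
$B$ over $A$ into the morphism
$\varepsilon\circ\Sigma_A(w)\circ\langle\id,!\rangle:A\to B$. It acts by
$a\mapsto\kw{pair}(a,\star)\mapsto\kw{pair}(a,w(a))\mapsto w(a)$, by the definition
of pairing, naturality of $\eta$, and a triangle identity. So it is the morphism
given by Proposition~\ref{prop:families}(b).
\item With source $\bullet$, the clause for $\kw{clam}(m)$ gives
$\zeta^{-1}\circ\kw{lam}(m)$, where $\zeta:U\Pi_AC\to\Pi_AUC$ is the transpose of
$U\varepsilon$. This is the unique $t$ with $\kw{capp}(t,x)=m(x)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Soundness}\label{sec:sound}

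\begin{definition}
An empty environment \emph{satisfies} the empty context, and $\rho[x\mapsto a]$
satisfies $\Gamma,x{:}A$ if $\rho$ satisfies $\Gamma$ and $a:\sem A\rho$. We define
\emph{validity} as follows.
\begin{itemize}[itemsep=1pt]
\item A context is valid if each of its types has a value in every environment
satisfying the preceding declarations. An equation between contexts is valid if
both are valid, they have the same variables in the same order, and these values
agree.
\item $\Gamma\vdash E:s$ is valid if $\Gamma$ is valid and, for every $\rho$
satisfying $\Gamma$, the types in $s$ have values and $E$ has a value of the
resulting sort. If $s$ has a source, $E$ is evaluated with that source.
\item $\Gamma\vdash E=E':s$ is valid if both sides are valid at $s$ and their
values agree.
\end{itemize}
\end{definition}

By Proposition~\ref{prop:subst}(a), satisfaction is preserved by reindexing.
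Hence, if $\rho$ satisfies $\Gamma$, its generic extension by $x{:}\sem A\rho$
satisfies $\Gamma,x{:}A$.

\begin{proposition}\label{prop:valid}
Every derivable judgement is valid in every structure.
\end{proposition}

\begin{proof}
We argue by induction on derivations. The rules (R1), (R2) and (R5) preserve
validity by definition; note that validly equal contexts are satisfied by the
same environments.

For (R3) and (R4), the premises show that $\Gamma$ is valid. Let $\rho$ satisfy
$\Gamma$, and apply the premises to $\rho$ and its generic extensions. By
Corollary~\ref{cor:reading}, the arguments or metavariables have values of the
prescribed sorts. An omitted premise causes no difficulty: the type concerned
occurs in a valid premise, and an expression has a value only if its
subexpressions do. For a formation rule, the operation is therefore applicable.
For a congruence rule, both sides apply it to the same arguments. For an
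equation, Corollary~\ref{cor:reading} identifies the values of the two sides with
the two sides of an equation that holds in the structure.

For the first rule of (R6), let $\rho$ extend an environment satisfying
$\Gamma_1$, and put $a=\sem{V_1}\rho=\sem{V_2}\rho$. Applying
Proposition~\ref{prop:subst}(b) successively to the types of $\Gamma_2$ shows that
$\Gamma_1,\Gamma_2[V_1/x]$ is valid, and that if $\rho$ satisfies it then
$\rho[x\mapsto a]$ satisfies $\Gamma_1,x{:}A,\Gamma_2$. By the same proposition,
both sides of the conclusion have the value $\sem E(\rho[x\mapsto a])$, of the
required sort. The second rule follows from Proposition~\ref{prop:subst}(c).
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
In every fibred adjunction model:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $\vdash\Gamma$, then $\sem\Gamma$ is an object of $\cB$.
\item If $\Gamma\vdash A:\Ty$, then $\sem{\Gamma;A}$ is an object of
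$\cV_{\sem\Gamma}$. If $\Gamma\vdash C:\CTy$, then $\sem{\Gamma;C}$ is an object of
$\cC_{\sem\Gamma}$.
\item If $\Gamma\vdash V:A$, $\Gamma\vdash M:\bullet\To C$ or
$\Gamma\vdash K:C\To D$, then we have, respectively, vertical morphisms
\[
\sem{\Gamma;V}:1\to\sem{\Gamma;A},\quad
\sem{\Gamma;M}:1\to U\sem{\Gamma;C},\quad
\sem{\Gamma;z{:}C;K}:\sem{\Gamma;C}\to\sem{\Gamma;D}.
\]
\item The two sides of a derivable equation between contexts, types or terms have
interpretations as in (a)--(c), and these are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
By induction on its length, a valid context $\Gamma$ has an interpretation and is
satisfied by $\rho_\Gamma$. Likewise, validly equal contexts have the same
interpretation. Now apply Proposition~\ref{prop:valid} to the structure given by
Theorem~\ref{thm:dictionary}(a), at the environment $\rho_\Gamma$.
\end{proof}

\subsection{Completeness}\label{sec:complete}

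We now define a subsystem of eMLTT, and show that its expressions form a
structure. Throughout, $\cJ$ stands for $E:s$ or $E=E':s$.

\begin{definition}
The judgements $\Gamma\Vdash\cJ$ are generated by (R1)--(R4) alone, with the
following adjustments.
\begin{itemize}[itemsep=1pt]
\item Premises $\vdash\Gamma$ are dropped. No other premise is omitted.
\item A congruence rule also has the premises of the formation rule for its
left-hand side.
\item A premise in an extended context $\Gamma,y_1{:}B_1,\ldots,y_k{:}B_k$ is
accompanied by the premises
$\Gamma,y_1{:}B_1,\ldots,y_{i-1}{:}B_{i-1}\Vdash B_i:\Ty$, for $1\le i\le k$.
\end{itemize}
A context is \emph{good} if each of its types is well formed, in the sense of
$\Vdash$, over the preceding declarations.
\end{definition}

By an immediate induction, if $\Gamma\Vdash E:s$ then the free value variables of
$E$ are declared in $\Gamma$.

\begin{proposition}\label{prop:sub}
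If $\Gamma$ is good, then $\vdash\Gamma$, and $\Gamma\Vdash\cJ$ implies
$\Gamma\vdash\cJ$.
\end{proposition}

\begin{proof}
By induction on derivations, $\vdash\Gamma$ and $\Gamma\Vdash\cJ$ imply
$\Gamma\vdash\cJ$. Indeed, the added premises make each extended context well
formed, and then the corresponding rule of eMLTT applies. It follows by induction
on length that good contexts are well formed.
\end{proof}

\begin{proposition}\label{prop:synsubst}
Let $\sigma$ be a simultaneous substitution with $\Theta\Vdash\sigma(x):A[\sigma]$
for all $x{:}A$ in $\Gamma$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $\Gamma\Vdash\cJ$, then $\Theta\Vdash\cJ[\sigma]$.
\item If $\Gamma\Vdash E:s$, and $\Theta\Vdash\sigma(x)=\sigma'(x):A[\sigma]$ for
all $x{:}A$ in $\Gamma$, then $\Theta\Vdash E[\sigma]=E[\sigma']:s[\sigma]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use induction on the derivation. For a value variable, the claim is the
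hypothesis. No other rule inspects $\Gamma$, and substitution sends its instances
to instances. So we need only extend the hypothesis under a binder, to
$\sigma[y\mapsto y']$ and the contexts $\Gamma,y{:}B$ and $\Theta,y'{:}B[\sigma]$,
with $y'$ fresh. This is immediate if each $\sigma(x){:}A[\sigma]$ is a
declaration of $\Theta$, and we first run the induction for such $\sigma$. That
proves weakening, which extends the hypothesis for general $\sigma$.

(b) We use induction on the derivation of $\Gamma\Vdash E:s$. Under a binder,
extend both substitutions by $y\mapsto y'$, using weakening and reflexivity. For a
value variable use the hypothesis, and for $z$ use (a) and reflexivity. For a
formation rule use the congruence rule, obtaining its equations by induction and
its other premises from (a). For conversion use the induction hypothesis and (a).
\end{proof}

\begin{proposition}\label{prop:termstructure}
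The well-formed expressions of $\Vdash$, modulo its equations, form a structure in
which each operation applies its former to representatives.
\end{proposition}

\begin{proof}
\emph{Base category.} Fix an enumeration $x_1,x_2,\ldots$ of the value variables.
The objects of $\cB$ are the good contexts $x_1{:}A_1,\ldots,x_n{:}A_n$, identified
when their types are pointwise equal in $\Vdash$. Identified contexts derive the
same judgements. This follows by induction on $n$ from
Proposition~\ref{prop:synsubst}(a) for the identity substitution, whose
hypothesis holds by the variable rule, weakening and conversion. In particular,
the identification is an equivalence relation.

The morphisms $\Theta\to\Gamma$ are the substitutions of
Proposition~\ref{prop:synsubst}, modulo the pointwise equality in part~(b). By that
proposition and conversion, this is an equivalence relation respected by
composition. The empty context is terminal.

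The \emph{data} of sort $s$ at $\Gamma$ are the expressions with
$\Gamma\Vdash E:s$, modulo $\Gamma\Vdash E=E':s$. By conversion, they depend only
on the classes of the types in $s$. By Proposition~\ref{prop:synsubst},
substitution makes them functorial in $\Gamma$.

\smallskip\noindent\emph{Value types.} The objects of $\cV_\Gamma$ are the data of
sort $\Ty$. Put $\{A\}=\Gamma,x_{n+1}{:}A$. A morphism $A\to B$ is a datum of sort
$B$ at $\{A\}$, and composition is substitution. By the equation $a=\star$, the
type $1$ is terminal. By the same equation and
Proposition~\ref{prop:synsubst}(b), weakening identifies data of sort $A$ with
morphisms $1\to A$, with inverse $W\mapsto W[\star/x_{n+1}]$.

A morphism $\Theta\to\{A\}$ is now a morphism $\sigma:\Theta\to\Gamma$ together
with an element of $A[\sigma]$, which gives $1\dashv\{-\}$. A morphism
$\{A\}\to\{B\}$ over $\sigma$ is a datum of sort $B[\sigma]$ at $\{A\}$, that is, a
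morphism $A\to B$ over $\sigma$. This gives full faithfulness. Families are classes
of expressions in extended contexts, and instantiation is substitution.

\smallskip\noindent\emph{Computation types.} The objects and morphisms of
$\cC_\Gamma$, and the computations, are the data of sorts $\CTy$, $C\To D$ and
$\bullet\To C$. The identity is $z$, and composition is
\[
K\cdot T=\kw{happ}(\kw{hlam}(K),T).
\]
This is well typed by the formation rules, respects classes by the congruence
rules, and is stable. The $\beta$-equation for $\multimap$ gives
$K\cdot T=K[T/z]$, and hence the unit laws. For each of the six formers required to
be linear, this equation and congruence give
\[
\kw{op}(\ldots,K,\ldots)\cdot T=\kw{op}(\ldots,K[T/z],\ldots)
=\kw{op}(\ldots,K\cdot T,\ldots).
\]
This is linearity, and for $\kw{op}=\kw{happ}$ it includes associativity. Note
that we need no typing derivation for the middle term, since the congruence rule
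can be applied with the last term as its left-hand side.

\smallskip\noindent\emph{Operations.} Proceeding in the order of the table, we
apply each former to arbitrary representatives of its arguments. By conversion,
these representatives satisfy the premises of the formation rule, and the added
premises hold because the extended contexts are good. So the result is well
formed. Its class does not depend on the displayed representatives, by the
congruence rule, and hidden arguments do not occur in it. The operations are
stable because substitution commutes with formers. The equations hold by (R4),
after exchanging $K\cdot T$ for $K[T/z]$ as above.
\end{proof}

By Theorem~\ref{thm:dictionary}(b), this structure comes from a fibred adjunction
model, which we call the \emph{classifying model}.

\begin{proposition}\label{prop:identity}
Let $\rho$ be an environment in this structure, and let $\sigma(x)$ represent
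$\rho(x)$ for each assigned $x$. If $\sem E\rho$ is defined, then $E[\sigma]$
represents it.
\end{proposition}

\begin{proof}
We use induction on $E$. Variables are immediate. The generic extension of $\rho$
by $y$ is represented by $\sigma[y\mapsto x_{n+1}]$. So, for a former, the
displayed arguments of $E[\sigma]$ represent their values by induction, and
$E[\sigma]$ represents the result by the definition of the operation.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Gamma_1=y_1{:}B_1,\ldots,y_n{:}B_n$ and
$\Gamma_2=y'_1{:}B'_1,\ldots,y'_m{:}B'_m$, and let $E_1$ and $E_2$ be expressions of
the same kind. None of these is assumed to be well formed. Suppose that, in every
fibred adjunction model, $\sem{\Gamma_1;E_1}$ and $\sem{\Gamma_2;E_2}$ are defined
and equal. For homomorphism terms, suppose this instead of
$\sem{\Gamma_1;z{:}C_1;E_1}$ and $\sem{\Gamma_2;z{:}C_2;E_2}$.

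Then $n=m$, and there are a context $\Gamma=x_1{:}A_1,\ldots,x_n{:}A_n$ and a sort
$s$ such that
\begin{gather*}
x_1{:}A_1,\ldots,x_{i-1}{:}A_{i-1}\vdash
A_i=B_i[\vec x/\vec y\,]=B'_i[\vec x/\vec y\,']:\Ty\qquad(1\le i\le n),\\
\Gamma\vdash E_1[\vec x/\vec y\,]=E_2[\vec x/\vec y\,']:s.
\end{gather*}
For homomorphism terms, the source of $s$ is $C_1[\vec x/\vec y\,]$.
\end{theorem}

\begin{proof}
Apply the hypothesis to the classifying model. Equal interpretations lie in the
same fibre, so $\sem{\Gamma_1}=\sem{\Gamma_2}$. Let $\Gamma$ represent this object.
Its length is both $n$ and $m$. The environments $\rho_{\Gamma_1}$ and
$\rho_{\Gamma_2}$ are represented by $[\vec x/\vec y\,]$ and
$[\vec x/\vec y\,']$, and similarly for each prefix.

By Proposition~\ref{prop:identity}, the types $B_i[\vec x/\vec y\,]$ and
$B'_i[\vec x/\vec y\,']$ both represent the class of $A_i$. The two renamed
expressions also represent one class, whose source, in the homomorphism case, is
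represented by $C_1[\vec x/\vec y\,]$. Thus the required equations hold in
$\Vdash$. Since $\Gamma$ is good, they hold in eMLTT by
Proposition~\ref{prop:sub}.
\end{proof}

As in~\cite{Ahman}, the interpretation of a computation term includes the object
$C$ as well as the morphism $1\to UC$. The theorem remains true if only the
morphisms are compared. Indeed, equations between types in $\Vdash$ arise only by
reflexivity, symmetry, transitivity and congruence. By induction, a type equal to
$UC$ is some $UD$ with $C=D$. So $U$ is injective on objects in the classifying
model.

Finally, we recover the meta-theory that we have avoided.

\begin{corollary}
If $\Gamma\vdash\cJ$, then $\Gamma$ is good and $\Gamma\Vdash\cJ$. Moreover, the
types in the sort of $\cJ$ are well formed, and so are both sides of $\cJ$ if it is
an equation. Weakening and substitution, into well-formed contexts, are admissible
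in eMLTT.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:valid} to the classifying model. By
Proposition~\ref{prop:identity}, the assertions about $\Gamma$ and $\cJ$ hold in
$\Vdash$ after renaming the variables of $\Gamma$ to $\vec x$. We rename them back
by Proposition~\ref{prop:synsubst}(a). The same argument shows that every
well-formed context is good. Thus $\vdash$ and $\Vdash$ agree on such contexts, by
Proposition~\ref{prop:sub}, and Proposition~\ref{prop:synsubst} transfers to eMLTT.
\end{proof}

\section{Conclusion and future work}

We have proved soundness and completeness of eMLTT for fibred adjunction models
by examining the universal property of each type former once, and by building the
classifying model from a convenient subsystem. We have not considered the
extensions of eMLTT with recursion, algebraic effects and handlers
in~\cite{Ahman}. It would be interesting to adapt the method to handlers, whose
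typing rules have equations among their premises.

\begin{thebibliography}{99}\small

\bibitem{AOV} A.~Abel, J.~\"Ohman, and A.~Vezzosi.
Decidability of conversion for type theory in type theory.
\emph{Proc. ACM Program. Lang.}, 2(POPL), 2018.

\bibitem{Ahman} D.~Ahman.
\emph{Fibred Computational Effects}.
PhD thesis, University of Edinburgh, 2017. arXiv:1710.02594.

\bibitem{AGP} D.~Ahman, N.~Ghani, and G.~D. Plotkin.
Dependent types and fibred computational effects.
In \emph{FoSSaCS 2016}, volume 9634 of \emph{LNCS}. Springer, 2016.

\bibitem{Awodey} S.~Awodey.
Natural models of homotopy type theory.
\emph{Math. Struct. Comput. Sci.}, 28(2):241--286, 2018.

\bibitem{BHL} A.~Bauer, P.~G. Haselwarter, and P.~LeFanu Lumsdaine.
A general definition of dependent type theories. arXiv:2009.05539, 2020.

\bibitem{BHW} A.~Bauer, P.~G. Haselwarter, and T.~Winterhalter.
A modular formalization of type theory in Coq.
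Abstract, \emph{TYPES 2017}.

\bibitem{BCDE} M.~Bezem, T.~Coquand, P.~Dybjer, and M.~Escard\'o.
A generalized algebraic theory for type theory with explicit universe
polymorphism. arXiv:2603.04010, 2026.

\bibitem{deBoer} M.~de Boer.
\emph{A Proof and Formalization of the Initiality Conjecture of Dependent Type
Theory}. Licentiate thesis, Stockholm University, 2020.

\bibitem{CS} T.~Coquand and R.~Sterbac.
From Tarski to Russell: bridging explicit and implicit presentations of type
theory. arXiv:2611.37388, 2026.

\bibitem{EMS} J.~Egger, R.~E. M{\o}gelberg, and A.~Simpson.
The enriched effect calculus: syntax and semantics.
\emph{J. Log. Comput.}, 24(3):615--654, 2014.

\bibitem{Hofmann} M.~Hofmann.
Syntax and semantics of dependent types.
In \emph{Semantics and Logics of Computation}, pages 79--130.
Cambridge Univ. Press, 1997.

\bibitem{HofmannHOAS} M.~Hofmann.
Semantical analysis of higher-order abstract syntax.
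In \emph{LICS 1999}. IEEE, 1999.

\bibitem{Jacobs} B.~Jacobs.
\emph{Categorical Logic and Type Theory}. North Holland, 1999.

\bibitem{Levy} P.~B. Levy.
\emph{Call-By-Push-Value: A Functional/Imperative Synthesis}. Springer, 2004.

\bibitem{MacLane} S.~Mac Lane.
\emph{Categories for the Working Mathematician}. Springer, 1971.

\bibitem{Okada} M.~Okada.
A uniform semantic proof for cut-elimination and completeness of various first
and higher order logics. \emph{Theor. Comput. Sci.}, 281:471--498, 2002.

\bibitem{nLab} M.~Shulman and other nLab authors.
Initiality Project, pages ``Partial Interpretation'', ``Totality'' and ``Term
Model'', 2018.
\url{https://ncatlab.org/nlab/show/Initiality+Project+-+Overview}.

\bibitem{Streicher} T.~Streicher.
\emph{Semantics of Type Theory}. Birkh\"auser, 1991.

\bibitem{Vakar} M.~V\'ak\'ar.
\emph{In Search of Effectful Dependent Types}.
DPhil thesis, University of Oxford, 2017. arXiv:1706.07997.

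\end{thebibliography}

\end{document}
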